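\documentclass[twocolumn,amssymb,nobibnotes,aps,prl]{revtex4-1}
\usepackage{amsmath}
\def\Tr{\mathrm{Tr}}
\def\bs{\boldsymbol{\sigma}}
\def\hx{\hat{x}}
\def\hy{\hat{y}}
\def\hz{\hat{z}}
\def\hr{\hat{r}}

\begin{document}

\title{Topologically protected measurement-based quantum computation on the thermal state of the nearest-neighbor spin-1/2 Heisenberg model in a periodic field}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Fujii and Morimae [Phys. Rev. A {\bf 85}, 010304(R) (2012)] realized topologically protected measurement-based quantum computation on the thermal state of a specially designed nearest-neighbor two-body Hamiltonian of spin-3/2 particles, and asked whether spin 1 is enough. We prove that the ordinary spin-1/2 Heisenberg model on the simple cubic lattice is enough, once it is placed in a suitable static periodic magnetic field. Below a size-independent temperature, single-spin measurements turn its thermal state into a three-dimensional cluster state with correctable noise. The result is stable under weak perturbations. It extends to anisotropic exchange, to the transverse-field Ising model with bonds $\pm J$, and, with a single-ion anisotropy, to every spin. We further prove that, at a larger but finite coordination number, two-body spin-1/2 terms of unit strength can reach any prescribed threshold temperature.
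\end{abstract}

\maketitle

Which states of matter can serve as a quantum computer? Measurement-based quantum computation (MBQC) makes this question precise, since it needs only an entangled resource state and single-particle measurements \cite{OWC}. On the three-dimensional (3D) cluster state, topologically protected MBQC (TMBQC) tolerates a constant rate of noise \cite{RHG}. The resource could therefore be a thermal state, prepared by nothing more than cooling a magnet.

The difficulty lies in the Hamiltonian. Cluster states are not unique ground states of two-body spin-1/2 Hamiltonians \cite{Nielsen}, and frustration-free models of that kind yield no universal resource \cite{Chen11}. This led to ground-state constructions with spins 5/2 and 3/2 \cite{Ground}. For thermal states, Li {\it et al.} \cite{Li11} obtained TMBQC with spins 2 and 3/2 below $0.21\Delta$, where $\Delta$ is the energy gap. Fujii and Morimae \cite{FM} used spin 3/2 alone, with threshold $0.18\Delta$, and left spin 1 open. Deformations of these models were studied in Ref.~\cite{WLK}.

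For spin 1/2, the closest earlier work starts with Bartlett and Rudolph \cite{BR}. They approximated an encoded cluster state by a designed pattern of $ZZ$ and $XZ$ bonds and argued perturbatively that the errors are correctable. That model decouples exactly \cite{GB}. Kyaw {\it et al.} \cite{KLK} computed the operating temperature of a 3D version numerically and raised it by adiabatic evolution. All these thermal constructions use interactions tailored so that the system splits into independent finite clusters. Higher thresholds have been obtained with many-body terms \cite{FNOM}, and with such terms any constant temperature is possible \cite{BCL} (see Table~\ref{table1}).

\begin{table*}
\begin{center}
\begin{tabular}{c|c|c|c}
\hline\hline
spin & interaction & model & threshold temperature\\
\hline
2 and 3/2 & designed two-body & Li {\it et al.} \cite{Li11} & $0.21\Delta$\\
3/2 & designed two-body & Fujii and Morimae \cite{FM} & $0.18\Delta$\\
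1/2 & designed two-body & Refs.~\cite{BR,GB,KLK} & perturbative and numerical estimates\\
1/2 & many-body & Bergamaschi {\it et al.} \cite{BCL} & any constant\\
1/2 & uniform Heisenberg or XYZ, periodic field & this paper, (I) & $\geq0.217\Delta$, with $\Delta\ll|J|$\\
any $S\geq1$ & the same, with single-ion anisotropy & this paper, (II) & nonzero\\
1/2 & two-body, terms of norm $\leq1$ & this paper, (III) & any constant\\
\hline\hline
\end{tabular}
\caption{Thermal resources for universal MBQC. The three numerical values refer to topological error correction in the bulk. In the first two rows the gap $\Delta$ equals the exchange constant; in (I) it is much smaller.}
\label{table1}
\end{center}
\end{table*}

In this paper we show that neither a large spin nor a tailored interaction is needed. Consider
\begin{align}
H={}&\sum_{\langle ij\rangle}(J_xX_iX_j+J_yY_iY_j+J_zZ_iZ_j)\nonumber\\
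&+\sum_i\mathbf{b}_i\cdot\bs_i
\label{model}
\end{align}
on the simple cubic lattice, where $\bs=(X,Y,Z)$ are the Pauli operators. The boundary conditions are periodic, and the linear size $L$ is a multiple of the period of the field $\mathbf{b}_i$.

Let $|C\rangle$ be the 3D cluster state of Ref.~\cite{RHG}. Its graph has degree four, and its stabilizers are $K_v=X_v\prod_{v'\sim v}Z_{v'}$. We say that a state {\it yields the cluster state at noise rate $p$} if nonadaptive single-spin measurements and single-spin corrections turn it into $|C\rangle$ with $Z$ errors on a random set $E$ of vertices, where
\begin{equation}
\Pr(A\subset E)\leq p^{|A|}\quad\text{for every set }A.
\label{noise}
\end{equation}
We prove three statements.

{\bf (I)} {\it Let at least two of $J_x,J_y,J_z$ be nonzero, and let $x,\epsilon>0$. There are a periodic field and an energy $\Delta>0$ such that, for all $L$:

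(a) At every temperature $T\leq T_0\equiv\Delta/x$, the thermal state of Eq.~(\ref{model}) yields the cluster state at noise rate $e^{-x}+\epsilon$.

(b) Statement (a) survives all sufficiently small changes of the fields and nearest-neighbor couplings, periodic or not. The tolerance is independent of $L$.

(c) The ground state is unique. Its gap is bounded below independently of $L$ and is at most $(1+\epsilon)\Delta$.

The period does not depend on $x$ or $\epsilon$. The same holds for Ising bonds $\pm JZ_iZ_j$ with periodic signs and fields in the $xz$ plane.}

{\bf (II)} {\it Take any spin $S\geq1$, any $p>0$, and uniform exchange as in (I). With a suitable uniform anisotropy $D(S_i^z)^2$ and periodic field, the thermal state yields the cluster state at noise rate $p$ below an $L$-independent temperature.}

{\bf (III)} {\it For any $T_0,p>0$ there is a periodic, finite-range, two-body spin-1/2 Hamiltonian, with finite coordination number and all terms of norm at most one, whose thermal state yields the cluster state at noise rate $p$ for all $T\leq T_0$.}

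Statement (II) answers the question of Ref.~\cite{FM}, and (I) reaches the smallest possible spin. Statement (III) reduces the many-body terms of Ref.~\cite{BCL} to two-body ones. The Hamiltonians are built from perturbation gadgets \cite{Gadgets}, in particular the bond-splitting chain of Schuch and Verstraete \cite{SV} and the amplification scheme of Cao and Nagaj \cite{CN}. The usual gadget estimates either need couplings that grow with $L$ or control only the ground-state energy density, so they do not give Eq.~(\ref{noise}). Our main tool is a bound on joint thermal excitation probabilities that holds at fixed couplings and is preserved when gadgets are stacked.

We begin by recalling why Eq.~(\ref{noise}) is enough. By the threshold theorem, there is a constant $p_*>0$ such that the cluster state at noise rate $p<p_*$ supports universal fault-tolerant MBQC with polylogarithmic overhead \cite{RHG,Threshold}. Hence (I)--(III) give universal resources.

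In the bulk, a failure of minimum-weight decoding requires a long self-avoiding chain on a cubic lattice with at least half of its links faulty \cite{Dennis}. There are at most $6\cdot5^{\ell-1}$ chains of length $\ell$ from a given point. By Eq.~(\ref{noise}), each is half faulty with probability at most $2^\ell p^{\ell/2}$. Bulk error correction therefore succeeds for $p<1/100$. Since $1/\ln100>0.217$, statement (I) gives the entry in Table~\ref{table1}.

We now derive the thermal bound, using $T_0$ as the unit of energy. Suppose that each site $j$ has a finite-dimensional Hamiltonian $h_j\geq0$ with a unique zero-energy state $|0\rangle_j$. Put $n_j=1-|0\rangle\langle0|_j$ and $h_R=\sum_{j\in R}h_j$. We say that $G$ has {\it normal form} with parameters $(k,\eta)$ if
\begin{equation}
G=\sum_jh_j+\sum_Ru_R,\qquad\pm u_R\leq\eta(1+h_R).
\label{normal}
\end{equation}
Here $u_R$ is Hermitian and acts on a set $R$ of at most $k$ sites, and each site belongs to at most $k$ terms. This is relative boundedness in the sense of Yarotsky \cite{Yarotsky}; the norm of $u_R$ may be large.

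{\it Lemma.} Suppose $\Tr\,e^{-h_j/2}\leq d$ for all $j$, and put $q_j=\Tr(n_je^{-h_j})$. For every $\epsilon'>0$ there is $\eta_0(k,d,\epsilon')>0$ such that, if $\eta\leq\eta_0$, the thermal state of $G$ satisfies
\begin{equation}
\Big\langle\prod_{j\in A}n_j\Big\rangle\leq\prod_{j\in A}(q_j+\epsilon')
\label{lemma}
\end{equation}
for all sets $A$ and all inverse temperatures $\beta\geq1$.

To prove this, let $N=\sum_{j\in A}n_j$ and $\lambda>0$. We spread the operator $e^{\lambda N}$ over one unit of imaginary time, in the spirit of exponential-localization arguments \cite{CT}. The operator $O(t)=e^{t\lambda N}e^{-tG}$ obeys
\[
O'(t)=-\big(e^{t\lambda N}Ge^{-t\lambda N}-\lambda N\big)O(t).
\]
The Hermitian part of the bracket is
\[
G_t=\sum_jh_j-\lambda N+\sum_Ru_R^t,
\]
where $u_R^t$ is the Hermitian part of $e^{t\lambda N}u_Re^{-t\lambda N}$. If $R$ misses $A$, then $u_R^t=u_R$. The inequality in Eq.~(\ref{normal}) says that $(1+h_R)^{-1/2}u_R(1+h_R)^{-1/2}$ has norm at most $\eta$. Since $N$ commutes with $h_R$, we get for $0\leq t\leq1$
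\[
\pm u_R^t\leq\eta'(1+h_R),\qquad\eta'=e^{k\lambda}\eta.
\]

By the Trotter formula, $O(1)$ is the limit as $\ell\to\infty$ of a product of $\ell$ factors, each equal to some $e^{-G_t/\ell}$ times a unitary. Apply H\"older's inequality to $\Tr[O(1)e^{-(\beta-1)G}]$, with exponent $\beta\ell$ for these factors and $\beta/(\beta-1)$ for the last one. With the free energy $F(G)=-\beta^{-1}\ln\Tr\,e^{-\beta G}$, this gives
\begin{equation}
\langle e^{\lambda N}\rangle\leq\max_{0\leq t\leq1}e^{F(G)-F(G_t)}.
\label{holder}
\end{equation}

Fix $t$. Let $\varrho$ be the thermal state of $G_t$, let $\varrho_j$ be its one-site marginals, and put $M=\max_j\Tr(\varrho h_j)$. As trial states in the Gibbs variational principle we use $\varrho^B$, obtained from $\varrho$ by resetting the sites of a set $B$ to $|0\rangle$. By subadditivity, the reset lowers the entropy $\mathcal{S}$ by at most $\sum_{j\in B}\mathcal{S}(\varrho_j)$. In both $\varrho$ and $\varrho^B$, the expectations of $u_R$ and $u_R^t$ have modulus at most $\eta'(1+kM)$. Put $\delta=2k\eta'(1+kM)$.

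First let $B=\{j\}$, where $j$ attains the maximum $M$. Since $\varrho$ minimizes the free-energy functional of $G_t$,
\[
M\leq\lambda+\delta+\mathcal{S}(\varrho_j)/\beta\leq\lambda+\delta+M/2+\ln d.
\]
The second step uses $\beta\geq1$ and the variational principle for $h_j/2$. If $8k^2\eta'\leq1$, it follows that $M\leq4\lambda+4\ln d+1$. Thus $\delta\to0$ as $\eta\to0$, uniformly in $A$, $t$, $\beta$, and the system size.

Next use $\varrho^A$ as a trial state for $G$. Then $F(G)-F(G_t)$ is at most
\begin{align*}
&\sum_{j\in A}\big\{\delta-\Tr[\varrho_j(h_j-\lambda n_j)]+\mathcal{S}(\varrho_j)/\beta\big\}\\
&\quad\leq\sum_{j\in A}\big\{\delta+\beta^{-1}\ln\Tr\,e^{-\beta(h_j-\lambda n_j)}\big\}\\
&\quad\leq\sum_{j\in A}\big\{\delta+\ln(1+e^\lambda q_j)\big\},
\end{align*}
because $(\Tr\,a^\beta)^{1/\beta}\leq\Tr\,a$ for $a\geq0$. Now $\prod_{j\in A}n_j\leq e^{\lambda(N-|A|)}$. By Eq.~(\ref{holder}), the left-hand side of Eq.~(\ref{lemma}) is therefore at most $\prod_{j\in A}e^\delta(q_j+e^{-\lambda})$, where $\delta$ now denotes its uniform upper bound. Since $q_j\leq d$, choosing $\lambda$ large and then $\eta$ small proves the lemma.

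Our next task is to construct a Hamiltonian of the form (\ref{model}) that a local circuit brings into normal form. We start from free {\it slow} spins on the vertices of the cluster graph,
\[
H^{(0)}=\Delta\sum_vn_v,\qquad n_v=(1-X_v)/2,\qquad\Delta=x,
\]
and add {\it fast} sites in finitely many rounds.

In one round, the current Hamiltonian $H$ is held fixed and is replaced by a Hamiltonian $H_g$ that also acts on new sites. We say that $H_g$ {\it simulates} $H$ if there is a circuit $U$ of bounded depth and range with
\begin{equation}
U^\dagger H_gU=\mathrm{const}+H+\sum_{j\,\mathrm{new}}h_j+\sum_Ru_R,
\label{sim}
\end{equation}
where, as $g\to\infty$,
\begin{equation}
\Tr(n_je^{-h_j/2})\to0,\qquad\pm u_R\leq o(1)(1+h_R^{\rm new}).
\label{negl}
\end{equation}
Here $h_R^{\rm new}$ includes only the new sites in $R$. The layout of the gates and of the bounded sets $R$ must be periodic and independent of the coupling strengths.

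Such rounds can be stacked. If $W^\dagger HW$ has normal form up to a constant, then so does $(UW)^\dagger H_gUW$. Indeed, $W$ commutes with $h_R^{\rm new}$, so conjugation by $W$ preserves Eq.~(\ref{negl}) and only enlarges $R$ by a fixed light cone. The final $k$ thus depends on the layouts alone. By fixing the values of $g$ one after another, we can make the final $\eta$, and $\Tr(n_je^{-h_j/2})$ for every fast site, as small as we like.

We call a term obeying the second condition in Eq.~(\ref{negl}) {\it negligible}. Let $P$ project onto the ground states of the new sites in the support of a local Hermitian term $u$. Splitting a vector along $P$ and $1-P$ gives, for any positive $\zeta\geq\|PuP\|$,
\begin{equation}
\pm u\leq2\zeta+\big(\|u\|+\|u\|^2/\zeta\big)(1-P).
\label{block}
\end{equation}
The gaps of the new sites diverge with $g$. Hence $u$ is negligible whenever it stays bounded and $PuP\to0$. We use four kinds of rounds.

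The first kind copies and adds bits. Let $H=H_Z-\sum_it_iX_i$, with $H_Z$ diagonal in the $Z$ basis. Give each new spin $c$ a set $\pi(c)$ of old spins as parents, and let $d_i$ be the number of children of $i$. For a small fixed $\theta>0$ put
\begin{align*}
H_g={}&H_Z-\sum_it_i(\sin\theta)^{-d_i}X_i\\
&-g\sum_c\Big(\cos\theta\,Z_c\prod_{i\in\pi(c)}Z_i+\sin\theta\,X_c\Big).
\end{align*}
Let $U$ consist of the rotations $e^{-i\theta Y_c/2}$ followed by controlled-NOT gates from parents to children. Conjugation turns the last bracket into $Z_c$, so $h_c=g(1-Z_c)$. It multiplies $X_i$ by $d_i$ rotated child operators $X_c$, each with ground-state expectation $\sin\theta$. Equation~(\ref{block}) then gives Eq.~(\ref{sim}).

We apply this twice. First, each vertex $v$ receives four {\it copy spins} $(v,e)$, one for each incident edge $e$. Second, each edge $e=\{v,v'\}$ receives a {\it parity spin}, also called $e$, with parents $(v,e)$ and $(v',e)$.

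The second kind of round removes the resulting three-body terms $-\kappa Z_1Z_2Z_3$, where $\kappa>0$. Put $f=Z_1+Z_2+Z_3-1$ and $\alpha=(\kappa/3)^{1/4}$. With a new spin $\mu$, replace the term by
\begin{align*}
&-g^4X_\mu-\alpha g^3fZ_\mu\\
&\qquad+\tfrac12\alpha^2g^2f^2-\tfrac18\alpha^4(f^4+24Z_1Z_2Z_3).
\end{align*}
This is two-body, since $Z_1Z_2Z_3$ has coefficient $-24$ in $f^4$. A rotation of $\mu$ by an $f$-dependent angle $O(1/g)$ turns the first line into $-\Omega+2\Omega n_\mu$, where $n_\mu=(1-X_\mu)/2$ and
\begin{align*}
\Omega&=(g^8+\alpha^2g^6f^2)^{1/2}\\
&=g^4+\tfrac12\alpha^2g^2f^2-\tfrac18\alpha^4f^4+O(g^{-2}).
\end{align*}
Up to a constant, the total is $-\kappa Z_1Z_2Z_3+2\Omega n_\mu+O(g^{-2})$. With $h_\mu=2g^4n_\mu$, the difference $2(\Omega-g^4)n_\mu=O(g^{-2})h_\mu$ is negligible. All other terms of $H$ change by $O(1/g)$. We now have a periodic Ising model with fields in the $xz$ plane and coordination number at most four.

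The third kind of round splits a bond $\bs_i^T\Lambda\bs_j$ whose $3\times3$ matrix has the form
\begin{equation}
\Lambda=-2\kappa\,\Lambda_1(1-\hr\hr^T)\Lambda_2,
\label{split}
\end{equation}
with $\kappa>0$ and a unit vector $\hr$. We insert a spin $\mu$ with $n_\mu=(1-\hr\cdot\bs_\mu)/2$ and replace the bond by
\[
g\,\bs_i^T\Lambda_1\bs_\mu+g\,\bs_\mu^T\Lambda_2\bs_j+h_\mu,\qquad h_\mu=g^2n_\mu/\kappa,
\]
together with fields on $i$ and $j$ specified below. Any periodic set of bonds may be split at once, with a common $g$.

To verify Eq.~(\ref{sim}), write $\bs_\mu=\hr(1-2n_\mu)+\mathbf{w}\tau+\mathbf{w}^*\tau^\dagger$, where $\tau=|1\rangle\langle0|_\mu$. Put $\mathbf{a}=\Lambda_1^T\bs_i+\Lambda_2\bs_j$, $a_\parallel=\mathbf{a}\cdot\hr$, and $a_\perp=\mathbf{a}\cdot\mathbf{w}$. The two new bonds equal
\[
ga_\parallel-2ga_\parallel n_\mu+gV_\mu,\qquad V_\mu=a_\perp\tau+a_\perp^\dagger\tau^\dagger.
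\]
We cancel $ga_\parallel$ by fields on $i$ and $j$. Let $U$ be the product of the gates $e^{\Theta_\mu/g}$, arranged in finitely many layers of disjoint gates, where $\Theta_\mu=\kappa(a_\perp^\dagger\tau^\dagger-a_\perp\tau)$. Since $[n_\mu,\Theta_\mu]=-\kappa V_\mu$, conjugation cancels $gV_\mu$ and leaves
\[
h_\mu-2ga_\parallel n_\mu+\tfrac12[V_\mu,\Theta_\mu].
\]
It also leaves local terms $O(1/g)$ and a bounded number of commutators $[V_\mu,\Theta_\nu]$ with $\nu\neq\mu$ and $[a_\parallel n_\mu,\Theta_\nu]$. These commutators are bounded and have $PuP=0$, so they are negligible. The term $2ga_\parallel n_\mu=O(1/g)h_\mu$ is negligible too. Finally, $\mathbf{w}^*\mathbf{w}^T+\mathbf{w}\mathbf{w}^{*T}=2(1-\hr\hr^T)$ gives
\begin{align*}
\tfrac12\langle0|[V_\mu,\Theta_\mu]|0\rangle_\mu&=-\kappa a_\perp^\dagger a_\perp\\
&=\bs_i^T\Lambda\bs_j+\text{one-spin terms}.
\end{align*}
The one-spin terms are also cancelled by fields, and Eq.~(\ref{block}) completes the verification.

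With $\Lambda_1=\pm\hz\hz^T$, $\Lambda_2=\hz\hz^T$, and $\hr=\hx$, an Ising bond of either sign splits into two Ising bonds. Draw our Ising graph periodically in space without crossings, which is possible by general position. Since its degree is at most four, its edges can be replaced by internally disjoint paths on a sufficiently fine cubic grid. Finitely many splitting rounds thus give an Ising model on a periodic subgraph of the cubic lattice.

To reach Eq.~(\ref{model}), choose axes with $J_xJ_z\neq0$, and put $\mathcal{J}=\mathrm{diag}(J_x,J_y,J_z)$ and $\mathcal{J}'=\mathrm{diag}(J_x^2,0,J_z^2)$. Following Ref.~\cite{SV}, we split every bond in four successive rounds:
\[
\begin{array}{c|c|c|c|c}
\text{round}&\Lambda&\Lambda_1&\Lambda_2&\hr\\
\hline
1&\mp\hz\hz^T&\pm\hz\hx^T&\hx\hz^T&\hy\\
2&\pm\hz\hx^T&-\hz\hz^T&-\hx\hx^T&(\hx\pm\hz)/\sqrt2\\
3&-\hz\hz^T&-\mathcal{J}'&-\mathcal{J}'&\hx\\
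3&-\hx\hx^T&-\mathcal{J}'&-\mathcal{J}'&\hz\\
4&-\mathcal{J}'&\mathcal{J}&\mathcal{J}&\hy
\end{array}
\]
Each row satisfies Eq.~(\ref{split}) up to a positive factor, which is set by $\kappa$. The bond $\hx\hz^T$ is $\hz\hx^T$ read backwards. After round 4, all bonds carry the same matrix $g\mathcal{J}$. Placing each new spin at the midpoint of its bond refines the grid by a factor of 16, and two occupied sites are then nearest neighbors exactly when they share a bond. For the Ising version of (I), one Ising splitting of every bond replaces these four rounds and makes all bond strengths equal.

The fourth kind of round fills the empty sites. Put a spin with $h_\mu=g(1-Z_\mu)$ on each of them, using a new parameter $g$, and switch on the uniform exchange on all missing bonds. For each such bond $u$, the compression $PuP$ is a constant or a field on an occupied site, and we subtract it. Equation~(\ref{block}) gives Eq.~(\ref{sim}) with $U=1$. After an overall rescaling of energy and temperature, the result is of the form (\ref{model}). Its period depends only on the drawing of the graph.

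We now read out the cluster state. Measure $X$ on every copy spin and $Y$ on every parity spin, and ignore the other fast spins. Apply $Z_v$ if the product of the eight outcomes on $(v,e)$ and $e$, with $e\ni v$, is $-1$. The stabilizers $K_v$ of the output then have the same joint statistics as the commuting operators
\[
\tilde K_v=K_v\prod_{e\ni v}X_{(v,e)}Y_e
\]
in the thermal state. Applying a uniformly random product of the $K_v$, which takes only single-spin Pauli operations, makes the output a mixture of $Z$ errors on $|C\rangle$ \cite{Twirl}. Therefore
\begin{equation}
\Pr(A\subset E)=\Big\langle\prod_{v\in A}\Pi_v\Big\rangle,\qquad\Pi_v=\frac{1-\tilde K_v}{2}.
\label{syndrome}
\end{equation}

Let $W$ be the circuit that brings the final Hamiltonian into normal form, and let $W_0$ be its controlled-NOT part. Every other gate of $W$ differs from the identity by $O(\theta)$ or $O(1/g)$. For $e=\{v,v'\}$ we have
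\begin{align*}
W_0X_vW_0^\dagger&=X_v\prod_{e\ni v}X_{(v,e)}X_e,\\
W_0Z_eZ_{(v,e)}Z_{(v',e)}W_0^\dagger&=Z_eZ_vZ_{v'}.
\end{align*}
Multiply the first line by the second for the four edges at $v$. Since $X_eZ_e=-iY_e$ and $(-iZ_v)^4=1$, the product is $\tilde K_v$. Hence $W_0^\dagger\Pi_vW_0$ vanishes when $v$ and these twelve fast spins are in their ground states.

Put $\Pi_v'=W^\dagger\Pi_vW$. Let $\mathcal{F}_v$ be the set of fast sites in its light cone, and let $P_v$ project onto their ground states. Enlarge $k$ so that each light cone has at most $k$ sites and each site lies in at most $k$ of them. By taking $\theta$ small and each $g$ large, we ensure $q_j\leq\eta$ for all fast sites and
\begin{equation}
\|\Pi_v'(1-n_v)P_v\|\leq\eta.
\label{close}
\end{equation}
Splitting a vector along $P_v$ and $1-P_v$ then gives
\begin{equation}
(1-n_v)\Pi_v'(1-n_v)\leq2\eta^2+2\sum_{j\in\mathcal{F}_v}n_j.
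\label{local}
\end{equation}

Let $\rho$ be the thermal state of the normal form. The square root of Eq.~(\ref{syndrome}) is the Hilbert--Schmidt norm of $(\prod_{v\in A}\Pi_v')\sqrt\rho$. In front of $\sqrt\rho$ we insert
\[
1=\sum_{B\subset A}Q_B,\qquad Q_B=\prod_{v\in B}(1-n_v)\prod_{v\in A\setminus B}n_v.
\]
For each $B$, greedily choose $B'\subset B$ with disjoint light cones and $|B'|\geq|B|/k^2$. The $\Pi_v'$ are commuting projectors, so we may drop those outside $B'$. Equation~(\ref{local}) then yields
\[
Q_B\prod_{v\in A}\Pi_v'\,Q_B\leq\prod_{v\in A\setminus B}n_v\prod_{v\in B'}\Big(2\eta^2+2\sum_{j\in\mathcal{F}_v}n_j\Big).
\]
Apply the lemma with $d=2$ and $q_v=e^{-x}$. The expectation of the right-hand side is at most $(e^{-x}+\epsilon')^{|A|-|B|}\xi^{|B|/k^2}$, provided that $\xi\equiv2\eta^2+2k(\eta+\epsilon')\leq1$. The triangle inequality and the binomial theorem give Eq.~(\ref{noise}) with
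\begin{equation}
p=\Big[(e^{-x}+\epsilon')^{1/2}+\xi^{1/(2k^2)}\Big]^2.
\label{rate}
\end{equation}
Choosing $\epsilon'$ and then $\eta$ small proves (Ia). A weak change of a field or bond, conjugated by $W$, is one more term $u_R$ of small norm. Allowing for such terms in $k$ from the start proves (Ib).

For (Ic) we use Theorem 1 of Ref.~\cite{Yarotsky}. It concerns a translation-invariant classical Hamiltonian whose local terms have a unique product ground state and gap at least one. If a finite-range perturbation obeys a termwise relative bound as in Eq.~(\ref{normal}), with constants below a threshold depending only on the range and the spatial dimension, then the ground state on a cubic torus is unique and has a volume-independent gap. The theorem applies to our normal form for small $\eta$, once each unit cell is grouped into one site and the energy is rescaled.

For the upper bound, let $\psi$ be the ground state of the normal form and $M=\max_j\langle h_j\rangle_\psi$. Resetting a site cannot lower the energy, so $M\leq2k\eta(1+kM)$ and $M=O(\eta)$. The vector $Z_v\psi$ therefore has excitation energy at most $\Delta+O(\eta)$ and overlap $O(\sqrt\eta)$ with $\psi$. The gap is at most $\Delta+O(\eta)$, which completes the proof of (I).

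The same argument applies to any periodic graph of maximum degree $m$. The copy spins of a vertex are then grown as a binary tree in several rounds of the first kind, and the factor $(-iZ_v)^m$ is absorbed into a known phase gate. The noise rate $e^{-x}+\epsilon$ does not depend on $m$. In units of the gap, high connectivity thus requires no further cooling, whereas Ref.~\cite{FM} increases $\beta\Delta$ by $\ln(m-2)$.

We turn to spin $S$. The term $g(S^z-S)(S^z-S+1)$ consists of an anisotropy, a field, and a constant. It vanishes on the doublet $S^z=S,S-1$ and is at least $2g$ on the other levels. Compressed to the doublet, the spin operators become
\[
\sqrt{S/2}\,X,\qquad\sqrt{S/2}\,Y,\qquad S-\tfrac12+\tfrac12Z.
\]
We can therefore choose the fields so that the compression of the spin-$S$ model is the Hamiltonian of (I) with exchange $(SJ_x/2,SJ_y/2,J_z/4)$.

Extend each gate of $W$ by the identity whenever one of its spins is outside the doublet. The extended circuit commutes with the large terms. Extend qubit operators linearly by $1\mapsto1$ and $\bs\mapsto\bs\oplus0$ on each site. Every conjugated exchange or field term then equals the extension of its qubit counterpart, plus a $g$-independent local operator whose compression to the doublets is zero. Likewise, the extension of $u_R$ equals $u_R$ restricted to the doublets, plus such an operator. Add the large terms to the extended $h_j$ and apply Eq.~(\ref{block}), with $P$ projecting onto the doublets. For large $g$ this gives a normal form with arbitrarily small $\eta$, with $d=3$, and with $q_j$ changed by $o(1)$.

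For the readout, first test whether each spin lies in its doublet, and reset it into the doublet if not. Replace $\Pi_v$ by the projector that equals $\Pi_v$ when all spins of $\tilde K_v$ are in their doublets and is the identity otherwise. These projectors commute, and Eq.~(\ref{syndrome}) becomes an upper bound. Take $x$ so large that $q_j\leq\eta$ for the slow spins too. As in Eq.~(\ref{local}), $\Pi_v'\leq2\eta^2+2\sum_jn_j$, with the sum now over the whole light cone. Selecting disjoint light cones gives $p\leq\xi^{1/k^2}$, which proves (II).

For (III), we again use $T_0$ as the unit of energy, so every term must have norm at most some given $\omega>0$. Start from the Ising model of coordination number four, with $x$ large. Two further rounds, modeled on Ref.~\cite{CN}, remove its large bonds and fields. Here it matters that the lemma does not involve the dimension of a site.

In the first round, replace each bond $JZ_iZ_j$ by an integer number $g$ of spins $\mu$, each with Hamiltonian
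\[
-\Gamma X_\mu-\omega fZ_\mu,
\]
where $f=Z_i-\mathrm{sgn}(J)Z_j$ and $\Gamma=g\omega^2/|J|$. Regard these spins as one site with $h=\Gamma\sum_\mu(1-X_\mu)$, so that $\Tr(ne^{-h/2})=(1+e^{-\Gamma})^g-1\to0$. Rotate each spin by an $f$-dependent angle $O(1/g)$, as before. With $\Omega=(\Gamma^2+\omega^2f^2)^{1/2}$, the result is
\[
-g\Omega+\frac{\Omega}{\Gamma}h=\mathrm{const}+JZ_iZ_j+h+O(g^{-2})(1+h).
\]
The product $U$ of these $g$ rotations satisfies $\|(U-1)P\|=O(g^{-1/2})$. Hence, for any fixed local operator $O$ on the old spins, the full round changes $O$ by a bounded operator $O'$ with $\|O'P\|\to0$. Applied to the field terms, this gives Eq.~(\ref{sim}). Applied to $\Pi_v$, it shows that Eq.~(\ref{close}) is preserved up to $o(1)$.

In the second round, attach to each site a new site of $g$ spins $c$, with a new parameter $g$ and
\[
h=\omega\sum_{c<c'}(1-Z_cZ_{c'})+\omega\sum_c(1-Z_c).
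\]
Flipping $\ell\geq1$ of them costs $2\omega\ell(g+1-\ell)\geq\omega gs$, where $s=\min(\ell,g+1-\ell)$. Since $\binom{g}{\ell}\leq g^s$, we obtain $\Tr(ne^{-h/2})\leq2\sum_{s\geq1}(ge^{-\omega g/2})^s\to0$. Replace each field $\mathbf{b}\cdot\bs$ on the old site by $g^{-1}\sum_c(\mathbf{b}\cdot\bs)Z_c$. The change is bounded and has $PuP=0$, so Eq.~(\ref{sim}) holds with $U=1$. For large $g$, all one- and two-spin terms have norm at most $\omega$, and Eq.~(\ref{rate}) proves (III). The coordination number must grow with $T_0$, because thermal states are separable above a temperature proportional to it \cite{BLMT}.

To summarize, a static periodic field turns the thermal state of the uniform spin-1/2 Heisenberg ferromagnet or antiferromagnet into a resource for TMBQC, and this property is stable under weak perturbations. Analogous resources exist for every spin, including spin 1. Two-body interactions of bounded strength place no upper limit on the threshold temperature if the coordination number may increase.

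We close with the limitations of the construction. In (I) and (II) the unit cell is large and the fields span many energy scales. The ratio $T_0/|J|$ is independent of $L$ but very small, and we have not estimated it. Thus (I) exceeds the thresholds of Refs.~\cite{Li11,FM} in units of the gap, but not in units of the exchange. For a fixed field, our noise bound also retains the term $\epsilon$ as $T\to0$. Finally, we have assumed that the Hamiltonian is switched off during the measurements. In the Ising version only the fields need to be switched off. The bonds $\pm J$ generate a global phase after a time $\pi/|J|$, so measurements can be made at these revivals, as in Ref.~\cite{Li11}.

Two questions remain open. The first is whether the Ising model with bonds of a single sign is a resource on the cubic lattice. The second is whether a spin-1/2 model of small coordination number can reach a threshold that is a sizable fraction of its exchange constant.

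\end{document}
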